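\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\HCH}{HC_{\rm Hopf}}
\newcommand{\alg}{{\rm alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Natural pairings in Hopf-cyclic cohomology over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Hopf-cyclic cohomology was built to produce cyclic cocycles. When a Hopf algebra $H$ acts on an algebra $A$ and preserves a trace, the characteristic map of Connes and Moscovici \cite{CM} carries Hopf-cyclic classes of $H$ to cyclic classes of $A$. Cup products extend this map to higher cocycles and to coefficients \cite{Cr,Go,KR}. Our starting point is the pairing of Kaygun \cite[Theorem 2.8]{K1},
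\[ \smile\colon \HCH^p(C,M)\otimes\HCH^q(A,M)\to HC^{p+q}(A), \]
which exists over any field, for any module/comodule $M$ and any module coalgebra $C$ acting equivariantly on $A$. It factors through the convolution algebra $A^C:=\Hom_H(C,A)$, which is $A$ itself when $C=H$. In characteristic zero the constructions in the literature are known to agree \cite{K2}. These results leave open whether there are other natural ways of passing from Hopf-cyclic to cyclic classes. We determine all of them, and in positive characteristic there are others.

Fix $H$, $C$ and $M$. An \emph{operation of type $(q,n)$} is a family of additive maps
\[ \theta_A\colon\HCH^q(A,M)\to HC^n(A^C), \]
natural in the $H$-module algebra $A$. We call it \emph{homological} if each $\theta_A$ is the transpose of a linear map between the corresponding homology groups. Cup products are homological. Over a perfect field of characteristic $\ell>0$ there is a second pairing
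\[ \smile'\colon \HCH^p(C,M)\otimes\HCH^q(A,M)\to HC^{p+q+3}(A^C). \]
In Theorem~\ref{Comparison} we prove that if this field is infinite, then the two pairings give an isomorphism
\begin{equation}\label{Main}
 \HCH^{n-q}(C,M)\oplus\HCH^{n-q-3}(C,M)\xrightarrow{\ \cong\ }
 \{\text{homological operations of type }(q,n)\}.
\end{equation}
There is no further condition on $H$, $C$, $M$, $q$ or $n$. The two pairings remain independent after restriction to algebras on which $C$ acts (Corollary~\ref{Independent}).

We deduce \eqref{Main} from a classification of all operations, homological or not, over every field $k$. Theorem~\ref{Classification} identifies them with the linear functionals on
\begin{equation}\label{Formula}
 \pi_n\Big(k\otimes_{THH(k)}\prod_{w\geq1}{\bf T}^w\Big)_{hS^1}.
\end{equation}
Here ${\bf T}^w$ is an explicit spectrum built from the Hopf-cocyclic module of $(C,M)$ and the integer $q$. It vanishes unless the \emph{weight} $w$ is $1$ or a power of the characteristic. For perfect $k$ of characteristic $\ell$, the group \eqref{Formula} is a product over the weights, with factors
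\begin{align*}
 w&=1: && \HCH^{n-q}(C,M)^*\oplus\HCH^{n-q-3}(C,M)^* && \text{Proposition \ref{WeightOne}}\\
 w&=\ell^r>1: && \text{given by an exact sequence in cyclic homology} && \text{Proposition \ref{HigherWeights}.}
\end{align*}
The higher weights consist of Frobenius-type operations. Over a finite field some of these are homological, so the hypothesis that $k$ is infinite cannot be dropped from \eqref{Main}. We do not compute the connecting maps of the exact sequence. For the remaining fields we do not simplify \eqref{Formula} further.

The proof has three steps. We first show that the cyclic map underlying Kaygun's pairing has a universal property, which turns the problem into one about ordinary algebras equipped with a generalized trace. We then glue finite diagrams of such traces. This shows that a natural map on cohomology groups lifts to the chain level. The chain-level problem is solved on free categories. The last section compares the answer with the cup product and discusses related work.

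Throughout, $k$ is a field, $\ell$ is its characteristic, and a star denotes the $k$-linear dual. The Hopf algebra $H$ has an invertible antipode, $C\neq0$ is a counital left $H$-module coalgebra, and $M$ is a left $H$-module and left $H$-comodule with no compatibility assumed. Algebras and their morphisms are unital. Groups in negative degrees are zero. We identify a vector space with its Eilenberg--MacLane spectrum. The realization $|Z|$ of a cyclic module or cyclic spectrum carries a circle action, and $HC_n(Z)=\pi_n|Z|_{hS^1}$ for a cyclic module. For this formalism we refer to \cite{L,NS}.

\section{Equivariant actions and traces}

In this section $A$ is an $H$-module algebra, $B$ is an ordinary algebra and $Z$ is a cyclic module.

Recall from \cite{K1} the para-(co)cyclic modules $T_n(A,M)=A^{\otimes n+1}\otimes M$ and $T_n(C,M)=C^{\otimes n+1}\otimes M$, on which $H$ acts diagonally. Inner faces multiply adjacent factors and degeneracies insert $1$. Inner cofaces comultiply a factor and codegeneracies apply the counit. The operator $\tau^{-1}$ on the first module and the operator $\tau$ on the second are both
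\[ x_0\otimes\cdots\otimes x_n\otimes m\mapsto x_1\otimes\cdots\otimes x_n\otimes m_{(-1)}x_0\otimes m_{(0)}. \]
Let $H^+=\ker\varepsilon$. The module $C_\bullet(-,M)$ of \cite[Remark 2.5]{K1} is the quotient of $T_\bullet$ by the smallest para-(co)cyclic submodule containing all $H^+T_n$ and $(\tau^{n+1}-1)T_n$. Indeed, the commutators $[L_h,\tau^i]$ used there vanish once $H$ acts trivially. For the coalgebra this submodule is just
\begin{equation}\label{Relations}
 \sum_{i\in\B{Z}}\tau^i(H^+T_n)+(\tau^{n+1}-1)T_n .
\end{equation}
To see this, note that $\tau^{n+1}$ commutes with all structure maps. Moreover, each of $\partial_0\tau^i$ and $\sigma_0\tau^i$ is an $H$-linear map, which comultiplies or deletes one factor, followed by a power of $\tau$.

We put $X:=C_\bullet(C,M)$, and write $[X,Z]$ for the cyclic module $diag\Hom_k(X,Z)$ with terms $\Hom_k(X_n,Z_n)$.

The functor $A\mapsto A^C$ has a left adjoint $B\mapsto C\triangleright B$, an equivariant form of the Sweedler product \cite{AJ}. The algebra $C\triangleright B$ is generated by bilinear symbols $c\triangleright b$, which we call letters. The relations and the action are
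\[ c\triangleright bb'=(c_{(1)}\triangleright b)(c_{(2)}\triangleright b'),\qquad c\triangleright1=\varepsilon(c),\qquad h(c\triangleright b)=hc\triangleright b. \]
Let $\eta\colon B\to(C\triangleright B)^C$ be the unit of the adjunction.

\begin{prop}\label{Adjunction}
The formula
\[ \alpha(f_0\otimes\cdots\otimes f_n)(c^0\otimes\cdots\otimes c^n\otimes m)=f_0(c^0)\otimes\cdots\otimes f_n(c^n)\otimes m \]
defines a morphism $\alpha\colon Cyc(A^C)\to[X,C_\bullet(A,M)]$. For a morphism $\nu\colon C_\bullet(A,M)\to Z$ put $\chi_\nu:=[X,\nu]\circ\alpha$. Then $\nu\mapsto\eta^*\chi_\nu$ is a bijection
\[ \Hom_\Lambda(C_\bullet(C\triangleright B,M),Z)\to\Hom_\Lambda(Cyc(B),[X,Z]). \]
\end{prop}

\begin{proof}
The first assertion is the computation of \cite[Propositions 2.4 and 2.7]{K1}; see also \cite{R}. Compatibility with the zeroth face and degeneracy is the definition of the convolution product and its unit. The $H$-linearity of the $f_i$ gives $\alpha(f)\tau=\tau^{-1}\alpha(\tau f)$. Each $\alpha(f)$ is $H$-linear, so it sends \eqref{Relations} to zero in $C_n(A,M)$.

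Since $C\neq0$, the algebra $C\triangleright B$ is spanned by nonempty words. The relations among them are the product relation, and the rule that inserting $c\triangleright1$ anywhere multiplies a word by $\varepsilon(c)$. A tensor of words is an iterated inner face of a tensor of letters, so our map is injective.

Conversely, let $\chi\colon Cyc(B)\to[X,Z]$ be given. For letters $x_i=c^i\triangleright b_i$ put
\[ \psi(x_0,\ldots,x_r;m):=\chi(b_0\otimes\cdots\otimes b_r)(c^0\otimes\cdots\otimes c^r\otimes m)\in Z_r. \]
For nonempty words $u_0,\ldots,u_j$, define $\nu(u_0\otimes\cdots\otimes u_j\otimes m)$ as follows: evaluate $\psi$ on all their letters, then apply the inner faces of $Z$ that merge the letters of each word.

The product relation is respected because $\chi$ commutes with inner faces. Inserting $c\triangleright1$ changes $\psi$ by $\varepsilon(c)$ times a degeneracy, which is the extra degeneracy $\tau s_r$ for an insertion at the front. The merging face cancels it. Hence $\nu$ is well defined, and it commutes with inner faces and degeneracies.

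Moving the word $u_0$ to the end amounts to moving its letters one at a time, by coassociativity of the coaction. Since $\chi$ commutes with $\tau$, so does $\nu$. Finally, $\nu$ kills $H^+T_j$ because $\psi$ is $H$-invariant. So $\nu$ descends to $C_\bullet(C\triangleright B,M)$, and $\eta^*\chi_\nu=\chi$.
\end{proof}

The cyclic module $I_j:=k^{\Lambda([j],-)}$ represents the functor $Z\mapsto Z_j^*$. The dual of the cyclic bicomplex $CC(Z)$ is therefore $\Hom_\Lambda(Z,L^\bullet)$, where $L^q=I_0\oplus\cdots\oplus I_q$ and $k\to L^\bullet$ is the standard injective resolution \cite[Chapter 6]{L}. Put $K_q:=\ker(L^q\to L^{q+1})$. A cyclic $q$-cocycle on $Z$ is the same as a morphism $Z\to K_q$. It is a coboundary exactly when it factors through $L^{q-1}$. All these cyclic modules are finite dimensional in each degree. We set
\[ Y_q:=[X,K_q]=X^*\otimes K_q . \]

As a simplicial module, $I_j$ is injective and hence acyclic. By the Eilenberg--Zilber theorem, $[X,L^i]$ is acyclic as well. So the exact sequences $0\to K_i\to L^i\to K_{i+1}\to0$ give
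\begin{equation}\label{Shift}
 HC_n(Y_q)\cong HC_{n-q}(X^*)=\HCH^{n-q}(C,M)^* .
\end{equation}
The Yoneda extension of a cocycle $\nu$ is the pull-back along $\nu$ of $0\to k\to L^0\to\cdots\to L^{q-1}\to K_q\to0$. Thus the second description of the pairing in \cite[Proposition 2.9]{K1} reads
\begin{equation}\label{Cup}
 \langle\xi\smile\nu,z\rangle=\langle\xi,(\chi_\nu)_*z\rangle\qquad\text{for }z\in HC_{p+q}(A^C),
\end{equation}
after a choice of sign in \eqref{Shift}. We take \eqref{Cup} as the definition of $\xi\smile\nu\in HC^{p+q}(A^C)$. An equivariant action of $C$ on $A$ is a morphism $A\to A^C$, and restriction along it gives Kaygun's pairing.

\section{Gluing traces}

In this section $Y$ is an arbitrary cyclic module. Let ${\bf Cat}$ be the essentially small category of $k$-linear categories with a finite nonempty set of objects and morphism spaces of at most countable dimension. We write $Cyc(\C{B})$ for the cyclic nerve of $\C{B}$. The assignment $HH(\C{B})=|Cyc(\C{B})|$ is a symmetric monoidal functor to complexes with circle action.

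\begin{defn}
A \emph{$Y$-trace} on $\C{B}$ is a morphism $\chi\colon Cyc(\C{B})\to Y$. Let $\C{E}=\C{E}(Y)$ be the category of pairs $(\C{B},\chi)$ and trace-preserving functors, and put
\[ G_n(Y):=\colim_{(\C{B},\chi)\in\C{E}}HC_n(\C{B}). \]
The image of $z\in HC_n(\C{B})$ in $G_n(Y)$ is denoted by $[\C{B},\chi,z]$.
\end{defn}

A $k$-trace is a trace in the usual sense. Our tool for gluing is a traced version of the Toeplitz algebra, whose use in place of an interval is familiar from $K$-theory \cite{CT}.

\begin{lem}\label{Interval}
There is a category $\C{J}\in{\bf Cat}$ with a trace $\tr$, whose objects are the faces $\{0\}$, $\{1\}$, $[0,1]$ of the interval, such that:
\begin{enumerate}
\item the identities of $\{0\}$ and $\{1\}$ have trace $1$;
\item all morphisms between $\{0\}$ and $\{1\}$ are zero;
\item the maps $k\to HH(\C{J})$ given by $\{0\}$ and $\{1\}$ are equivariantly homotopic.
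\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the subalgebra of $\prod_NM_N(k)/\bigoplus_NM_N(k)$ generated by the sequence $v$ of nilpotent shift matrices and its transpose $v^t$. The idempotents $e_0=1-vv^t$ and $e_1=1-v^tv$ project onto the first and last basis vectors. Let $\C{J}$ have the objects $e_0$, $e_1$, $1$ and the morphism spaces $eRe'$.

For large $N$, the matrix trace of a word in $v,v^t$ is either $0$ or $N$ minus a constant. So the matrix trace of $r\in R$ is eventually $aN+b$ for unique $a,b\in k$, and $\tr(r):=b$ is a trace satisfying (1). A fixed word moves basis vectors by a bounded distance, which gives (2). Since $vv^tv=v$, the idempotents $1-e_0$ and $1-e_1$ are equivalent. Thus $[e_0]=[e_1]$ in $K_0(R)$. The maps in (3) are the Chern characters of these classes in $HC_0^-(\C{J})\cong HC_0^-(R)$.
\end{proof}

\begin{prop}\label{Glue}
Let $V$ be a finite set, let $Q$ be the face poset of a nonempty subcomplex of the cube $[0,1]^V$, and let $D\colon Q^{op}\to\C{E}$ be a functor. There are an object $\C{D}$ of $\C{E}$ and an equivariant map $g\colon\hocolim HH(D)\to HH(\C{D})$ such that:
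\begin{enumerate}
\item for each vertex $a$, the restriction of $g$ to $HH(D(a))$ is induced by a morphism $D(a)\to\C{D}$ of $\C{E}$;
\item the composite of $g$ with $HH(\C{D})\to\hocolim_{\C{E}}HH$ is homotopic to the canonical map.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=\C{J}^{\otimes V}$ with the product trace. Its objects are the faces of the cube. Let $\C{J}_{\{i\}}$ be the ideal generated by the identity of $\{i\}$, and let $\C{J}_{[0,1]}=\C{J}$. Tensor products of these give an ideal $J_c$ for each face $c$. Put $J_\emptyset=0$. By Lemma~\ref{Interval}(2),
\begin{equation}\label{Ideals}
 J_cJ_{c'}\subseteq J_{c\cap c'},\qquad\text{and in particular}\qquad J(a,b)=J_{a\cap b}(a,b).
\end{equation}

We write $\chi_c$ for the trace of $D(c)$, and $|_c$ for the structure functors into $D(c)$. The objects of $\C{D}$ are the pairs $(a,x)$ with $a\in Q$ and $x\in D(a)$. The space of morphisms from $(a,x)$ to $(b,y)$ is the quotient of
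\[ \bigoplus_{c\subseteq a\cap b}D(c)(x|_c,y|_c)\otimes J_c(a,b) \]
by the relations $(f\otimes\gamma)_c=(f|_{c'}\otimes\gamma)_{c'}$ for $c'\subseteq c$ and $\gamma\in J_{c'}(a,b)$. Define composition and a trace by
\begin{align*}
 (f\otimes\gamma)_c\,(f'\otimes\gamma')_{c'}&=(f|_{c\cap c'}\,f'|_{c\cap c'}\otimes\gamma\gamma')_{c\cap c'},\\
 \chi\big((f_0\otimes\gamma_0)_{c_0}\otimes\cdots\otimes(f_m\otimes\gamma_m)_{c_m}\big)&=\tr(\gamma_0\cdots\gamma_m)\,\chi_e(f_0|_e\otimes\cdots\otimes f_m|_e),
\end{align*}
where $e=\bigcap c_i$. Both expressions are zero when the intersection is empty. They respect the relations by \eqref{Ideals} and because the functors $|_c$ preserve traces. Composition is associative, with identities $(1_x\otimes1_a)_a$. The map $\chi$ commutes with faces, degeneracies and $\tau$, since none of these changes $e$.

Let $J^c$ be the full subcategory of $J$ on the faces contained in $c$. The rules $(x,a)\mapsto(a,x|_a)$ and $f\otimes\gamma\mapsto(f|_{a\cap b}\otimes\gamma)_{a\cap b}$ define trace-preserving functors $D(c)\otimes J^c\to\C{D}$. They form a cocone on the diagram
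\[ (c'\subseteq c)\mapsto D(c)\otimes J^{c'} \]
in $\C{E}$. This diagram is indexed by the twisted arrow poset $P$ of $Q$, in which $c'$ increases and $c$ decreases. The projection $P\to Q^{op}$, $(c'\subseteq c)\mapsto c$, is homotopy final.

Lemma~\ref{Interval}(3) gives a map from the constant diagram $k$ to the diagram $c\mapsto HH(\C{J}^c)$ on the three faces of the interval. Its tensor power is a map of diagrams $u_c\colon k\to HH(J^c)$ on the faces of the whole cube. Let $g$ be the composite
\[ \hocolim_PHH(D(c))\xrightarrow{1\otimes u}\hocolim_PHH(D(c)\otimes J^{c'})\to HH(\C{D}). \]
At a vertex $a$, the map $u_a$ is induced by the functor $k\to J^a$. This functor preserves traces by Lemma~\ref{Interval}(1), which proves (1).

A morphism of diagrams in $\C{E}$ commutes up to homotopy with the canonical maps to $\hocolim_{\C{E}}HH$. To prove (2) we may therefore replace $\C{D}$ by the diagram $D(c)\otimes J^{c'}$, and then by $D(c)\otimes J$. The face poset of the cube is contractible. So the family $k\to HH(J^{c'})\to HH(J)$ is homotopic to the constant family given by one vertex. That family is induced by a morphism of diagrams $D(c)\to D(c)\otimes J$ in $\C{E}$, and (2) follows.
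\end{proof}

\begin{thm}\label{ChainLevel}
The canonical maps
\[ G_n(Y)\to\pi_n\big(\hocolim_{\C{E}}HH\big)_{hS^1}\qquad\text{and}\qquad\colim_{\C{E}}HH_n\to\pi_n\hocolim_{\C{E}}HH \]
are bijective, and every element comes from a single object of $\C{E}$.
\end{thm}

\begin{proof}
Let $I$ be the poset of strings $E_0\to\cdots\to E_r$ in $\C{E}$ labelled by integers $i_0<\cdots<i_r$, where a string precedes its faces. The functor $I\to\C{E}$ that takes $E_0$ is homotopy final. Indeed, its comma poset under $E$ is the same construction for the category $E/\C{E}$. Any finite part of it is coned off by the initial object with a small label. Hence $\hocolim_{\C{E}}$ is the filtered colimit of the homotopy colimits over finite subposets $V\subset I$.

Given $V$ and chains $\emptyset\neq A_0\subseteq A_1$ in $V$, consider the face of $[0,1]^V$ whose coordinates are $1$ on $A_0$, free on $A_1\setminus A_0$, and $0$ elsewhere. These faces form the cubical subdivision $Q$ of the nerve of $V$. Sending such a face to $\min A_1$ is a functor $Q^{op}\to V$, and every element of $V$ is the value at a vertex. This functor is homotopy final, since its comma poset under $i$ subdivides the nerve of $V_{\geq i}$.

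So every class on the right comes from a diagram as in Proposition~\ref{Glue}. By part (2), it comes from the single object $\C{D}$. Suppose next that a finite sum $\sum[\C{B}_i,\chi_i,z_i]$ maps to zero. Then $\sum z_i$ vanishes in the homotopy colimit of one such diagram that has the $(\C{B}_i,\chi_i)$ among its vertices. By part (1), the sum vanishes in $HC_n(\C{D})$, and hence in $G_n(Y)$. The same argument applies to $HH_n$.
\end{proof}

\section{Weights and the classification}

For a tuple $U=(U_0,\ldots,U_j)$ of finite dimensional vector spaces, let $F(U)$ be the free linear category with objects $\B{Z}/(j+1)$ and with $U_i$ as its space of arrows from $i$ to $i+1$. The operators $g$ of a cyclic object act on tuples: faces tensor two adjacent entries, degeneracies insert $k$, and $\tau$ rotates. Composition and identities define functors $F(gU)\to F(U)$.

A \emph{system} $\Psi$ consists of sets $\Psi(U)$, contravariant in $U$, with natural maps $\Psi(U)\to\Psi(gU)$ that are compatible with composition of operators. Put
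\[ \B{T}_j(\Psi):=\hocolim_{U,\ \phi\in\Psi(U)}U_0\wedge\cdots\wedge U_j , \]
the homotopy colimit over the category of elements of $\Psi$ on tuples of length $j+1$. The maps $U_i\wedge U_{i+1}\to U_i\otimes U_{i+1}$ and $\B{S}\to k$ make $\B{T}_\bullet(\Psi)$ a cyclic spectrum. It is a module over the cyclic ring spectrum $THH_\bullet(k)=k^{\wedge\bullet+1}$.

The cyclic module $Cyc(F(U))$ is graded by winding number, and the functors above preserve this grading. The part of winding number $0$ consists of one constant module for each object. To describe the rest, choose bases of the $U_i$. A closed path of length $d>0$ contributes all ways of cutting it into consecutive pieces. These form the representable cyclic set $\Lambda[d-1]$ modulo the rotations that fix the path. So the morphisms to $Y$ from the part of winding number $w\geq1$ form the system
\[ \Psi^w_Y(U)=\Hom_{\B{Z}/w}\big((U_0\otimes\cdots\otimes U_j)^{\otimes w},\,Y_{w(j+1)-1}\big), \]
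where $\B{Z}/w$ acts on the target through $\tau^{j+1}$.

\begin{defn}
We put ${\bf T}^w(Y):=|\B{T}_\bullet(\Psi^w_Y)|$. When $w>1$ is a power of $\ell$, we let $N^s_w(Y)$ be the cyclic module with terms the Tate cohomology groups
\[ N^s_w(Y)_j:=\hat H^{-s}\big(\B{Z}/\ell,\ (Y_{w(j+1)-1})^{\ell\B{Z}/w}\big), \]
and with operators induced by the $w$-fold edgewise subdivision of $Y$.
\end{defn}

\begin{lem}\label{Stable}
The spectra $\B{T}_j(\Psi^w_Y)$ are connective, and the following hold.
\begin{enumerate}
\item The map $\B{T}_j(\prod_w\Psi^w_Y)\to\prod_w\B{T}_j(\Psi^w_Y)$ is an equivalence.
\item Evaluation of $\phi$ is an equivalence $\B{T}_\bullet(\Psi^1_Y)\to Y$ of cyclic $THH_\bullet(k)$-modules.
\item If $w>1$ is not a power of $\ell$, then $\B{T}_\bullet(\Psi^w_Y)\simeq0$.
\item If $w>1$ is a power of $\ell$, then $\pi_s\B{T}_\bullet(\Psi^w_Y)\cong N^s_w(Y)$ for $s\geq0$. Multiplication by $\lambda\in k$ on one smash factor acts as $\lambda^w$.
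\end{enumerate}
\end{lem}

\begin{proof}
Write $\tilde k[S]$ for the reduced linearization of a finite pointed set. Consider the cube of spectra $\Sigma^\infty_+|\Psi(\tilde k[S_0]^*,\ldots,\tilde k[S_j]^*)|$, in which each $S_r$ runs along $*\to S^i$. Desuspend its total cofibre $i(j+1)$ times and take the colimit over $i$. For $\Psi$ represented by $U$, the result is naturally $U_0\wedge\cdots\wedge U_j$. This construction commutes with homotopy colimits in $\Psi$, and so does $\B{T}_j$. Hence it computes $\B{T}_j(\Psi)$ for every $\Psi$.

The systems in the statement reduce to a point when some $U_r$ is zero. With $W=Y_{w(j+1)-1}$, we find that $\B{T}_j(\Psi_Y^w)$ is the stabilization of the functor
\[ \Gamma_w(S)=(W\otimes\tilde k[S]^{\otimes w})^{\B{Z}/w}, \]
and $\B{T}_j(\prod_w\Psi^w_Y)$ is the stabilization of $\prod_w\Gamma_w$. For any reduced functor $\Gamma$ from finite dimensional vector spaces to abelian groups, $\Gamma(\tilde k[S^i])$ is $(i-1)$-connected, and its homotopy group in degree $s+i$ is independent of $i$ for $i>s+1$ \cite[\S6]{DP}. This range does not depend on $\Gamma$. With the Freudenthal theorem, this proves connectivity and (1). For $w=1$ the stabilization is $W$, and evaluation is the identification. This proves (2).

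Let $w>1$, and let $\rho$ be the real regular representation of $\B{Z}/w$, with reduced part $\bar\rho$. The simplicial module $\Gamma_w(S^i)$ computes the reduced Bredon homology of $S^{i\rho}$, with coefficients in the fixed point Mackey functor of $W$. Hence $\pi_s\B{T}_j$ is the reduced Bredon homology of $S^{\infty\bar\rho}$ in degree $s$. This space has fixed set $S^0$, and it is equivariantly contractible for every proper subgroup. Restriction followed by transfer shows that the index of any proper subgroup kills the homology. This gives (3).

If $w$ is a power of $\ell$, every proper subgroup lies in $\ell\B{Z}/w$. So $S^{\infty\bar\rho}$ is equivalent to the unreduced suspension of $E(\B{Z}/\ell)$. With $W'=W^{\ell\B{Z}/w}$, its chain complex is
\[ W^{\B{Z}/w}\xleftarrow{\ \rm norm\ }W'\xleftarrow{\ 1-t\ }W'\xleftarrow{\ \rm norm\ }\cdots, \]
where $t$ generates $\B{Z}/\ell$. Its homology is $\hat H^{-s}(\B{Z}/\ell,W')$.

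An inner face or a degeneracy acts only through $Y$. The rotation also permutes the sphere coordinates. For even $i$ it does so by an equivariant complex linear automorphism, which is equivariantly homotopic to the identity. So the cyclic structure is as stated. The last assertion holds because $\Gamma_w$ is homogeneous of degree $w$ in $\tilde k[S]$.
\end{proof}

\begin{prop}\label{Weights}
There is an equivalence of $THH(k)$-modules with circle action
\[ \hocolim_{\C{E}(Y)}THH\simeq\prod_{w\geq1}{\bf T}^w(Y), \]
natural in $Y$. On an object $(\C{B},\chi)$, its first component is the composite of $THH(\C{B})\to HH(\C{B})$ and $\chi\colon HH(\C{B})\to|Y|\simeq{\bf T}^1(Y)$.
\end{prop}

\begin{proof}
Let $\Psi_{\C{B}}(U)$ be the set of linear functors $F(U)\to\C{B}$. Its category of elements has one component for each tuple of objects $(x_0,\ldots,x_j)$. That component is the filtered category of finite dimensional spaces mapping to the $\C{B}(x_i,x_{i+1})$. Hence $\B{T}_\bullet(\Psi_{\C{B}})\simeq THH_\bullet(\C{B})$.

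The category of triples $(\C{B},\chi,F(U)\to\C{B})$ has one component for each $Y$-trace on $F(U)$, and each component has an initial object. Therefore
\[ \hocolim_{\C{E}}\Psi_{\C{B}}(U)\simeq\Hom_\Lambda(Cyc(F(U)),Y)=\Hom_\Lambda(k,Y)^{j+1}\times\prod_{w\geq1}\Psi^w_Y(U). \]
The first factor does not depend on $U$. As $j$ varies, it is the cyclic set of all tuples in a nonempty set, so its realization is contractible. Apply $\B{T}_\bullet$, realize, and use Lemma~\ref{Stable}(1). Realization commutes with products of connective simplicial spectra, by the first quadrant spectral sequence. The description of the first component follows from Lemma~\ref{Stable}(2).
\end{proof}

\begin{thm}\label{Classification}
Let $k$ be any field. For every cyclic module $Y$,
\[ G_n(Y)\cong\pi_n\Big(k\otimes_{THH(k)}\prod_{w\geq1}{\bf T}^w(Y)\Big)_{hS^1}. \]
The operations $\theta$ of type $(q,n)$ correspond bijectively to the linear functionals $\Theta$ on $G_n(Y_q)$, by the rule
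\[ \langle\theta_A(\nu),z\rangle=\Theta[A^C,\chi_\nu,z]. \]
Here $A^C$ is replaced by any subalgebra of countable dimension that carries $z$.
\end{thm}

\begin{proof}
The formula follows from Theorem~\ref{ChainLevel}, Proposition~\ref{Weights} and the natural equivalence $HH\simeq k\otimes_{THH(k)}THH$ \cite[\S2]{M}. It has two consequences.

First, $G_n$ preserves finite products by Lemma~\ref{Stable}. So $[\C{B},\chi,z]$ is additive in $\chi$.

Second, $G_n([X,L^{q-1}])=0$. In weight one this holds because $[X,L^{q-1}]$ is acyclic. In higher weights it holds because rotations act freely on $\Lambda([j],[m])$. Thus $[X,L^{q-1}]_m$ is a free $k[\B{Z}/(m+1)]$-module, and the Tate cohomology in Lemma~\ref{Stable}(4) vanishes.

Write $Y=Y_q$. By definition, $G_n(Y)^*$ is the set of assignments $(\C{B},\chi)\mapsto\Theta(\C{B},\chi)\in HC^n(\C{B})$ that are natural on $\C{E}(Y)$. By the two consequences, each such assignment is additive in $\chi$ and vanishes on traces that factor through $[X,L^{q-1}]$.

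We claim that these assignments are the same as additive natural assignments on algebras with a $Y$-trace. The dimension bound is harmless, because $HC_n$ commutes with directed unions. For a category $\C{B}$ put $\C{B}^\alg=\bigoplus_{x,y}\C{B}(x,y)$. The projection $\varpi\colon Cyc(\C{B}^\alg)\to Cyc(\C{B})$ onto cyclically composable tensors is a morphism of cyclic modules. It is an isomorphism on cyclic homology, by Morita invariance. Every natural assignment on categories satisfies
\begin{equation}\label{Morita}
 \varpi^*\Theta(\C{B},\chi)=\Theta(\C{B}^\alg,\chi\varpi).
\end{equation}
To see this, adjoin to $\C{B}$ the direct sum of its objects, extend $\chi$ by the matrix trace, and restrict to $\C{B}$ and to the new object.

Conversely, given an additive natural assignment on algebras, define it on categories by \eqref{Morita}. We must check naturality. A functor $f\colon\C{B}\to\C{B}'$ that is injective on objects gives a unital morphism
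\[ \tilde f\colon\C{B}^\alg\times k\to\C{B}'^{\,\alg},\qquad(b,\lambda)\mapsto f(b)+\lambda(1-f(1)). \]
The map $\varpi\circ Cyc(\tilde f)$ is the sum of $Cyc(f)\circ\varpi\circ{\rm pr}_1$ and a map that factors through ${\rm pr}_2$. Apply naturality for $\tilde f$ and the two projections, together with additivity. Comparing first components in
\[ HC^n(\C{B}^\alg\times k)=HC^n(\C{B}^\alg)\oplus HC^n(k) \]
gives naturality for $f$. An arbitrary functor is a functor injective on objects, followed by an equivalence that has a section. Naturality for the section implies naturality for the equivalence. This proves the claim.

Finally, an operation $\theta$ defines the additive natural assignment
\[ \Theta(B,\chi)=\eta^*\theta_{C\triangleright B}(\nu), \]
where $\nu$ corresponds to $\chi$ under Proposition~\ref{Adjunction}. Conversely, an assignment $\Theta$ defines $\theta_A(\nu)=\Theta(A^C,\chi_\nu)$. This vanishes on coboundaries, whose traces factor through $[X,L^{q-1}]$. The triangle identities for the adjunction show that the two constructions are inverse to each other.
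\end{proof}

\section{Perfect fields}

In this section and the next, $k$ is perfect of characteristic $\ell>0$. We use two known facts \cite{HM,NS}, both recalled in \cite[\S2]{M}. First, $\pi_*THH(k)=k[\sigma]$ with $\sigma$ in degree $2$ (B\"okstedt periodicity). Second, the cyclotomic Frobenius $THH(k)\to THH(k)^{t\B{Z}/\ell}$ sends $\sigma$ to a unit.

Since $\pi_*THH(k)$ is even, all its elements lift to $\pi_*THH(k)^{hS^1}$. We fix a lift of $\sigma$. It gives a cofibre sequence of $THH(k)$-modules with circle action
\[ \Sigma^2THH(k)\xrightarrow{\sigma}THH(k)\xrightarrow{\iota}k\xrightarrow{\delta}\Sigma^3THH(k). \]

\begin{defn}
Tensoring $\iota\delta\colon k\to\Sigma^3k$ with $THH(\C{B})$ over $THH(k)$ defines a natural map $\kappa\colon HC_n(\C{B})\to HC_{n-3}(\C{B})$. It is $k$-linear, because scalars lift to $\pi_0THH(k)^{hS^1}$. We put
\[ \xi\smile'\nu:=\kappa^*(\xi\smile\nu)\in HC^{p+q+3}(A^C). \]
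\end{defn}

The functor $k\otimes_{THH(k)}-$ is the cofibre of $\sigma$, so it commutes with products. Homotopy orbits commute with products of connective spectra. Theorem~\ref{Classification} therefore gives
\[ G_n(Y)=\prod_wG_n^w(Y),\qquad G_n^w(Y):=\pi_n\big(k\otimes_{THH(k)}{\bf T}^w(Y)\big)_{hS^1}. \]

\begin{prop}\label{WeightOne}
There is a linear isomorphism $G_n^1(Y)\cong HC_n(Y)\oplus HC_{n-3}(Y)$, under which the weight one component of $[\C{B},\chi,z]$ is $(\chi_*z,\chi_*\kappa z)$.
\end{prop}

\begin{proof}
Let $\mu\colon k\otimes_{THH(k)}|Y|\to|Y|$ be the action. It is a retraction of the first map in the cofibre sequence
\[ |Y|\xrightarrow{\iota\otimes1}k\otimes_{THH(k)}|Y|\xrightarrow{\delta\otimes1}\Sigma^3|Y|. \]
So $(\mu,\delta\otimes1)$ is an equivalence onto $|Y|\oplus\Sigma^3|Y|$, and $\delta\otimes1=\mu\circ(\iota\delta\otimes1)$. By Proposition~\ref{Weights}, the two components restrict on $HH(\C{B})$ to $\chi$ and $\chi\kappa$. The isomorphism is linear because both are linear in $z$.
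\end{proof}

\begin{prop}\label{HigherWeights}
Let $w=\ell^r>1$. There is a natural long exact sequence
\[ \cdots\to HC_{n-1}(N^1_w(Y))\to G_n^w(Y)\to HC_n(N^0_w(Y))\to HC_{n-2}(N^1_w(Y))\to\cdots. \]
It is $k$-linear when $\lambda\in k$ acts on the cyclic homology groups as $\lambda^w$.
\end{prop}

\begin{proof}
Put $\B{T}_\bullet=\B{T}_\bullet(\Psi^w_Y)$ and $R_\bullet=\B{T}_\bullet(\Psi^w_k)$. The product $(U\otimes U',\phi\otimes\phi')$ makes $R_\bullet$ a cyclic commutative ring spectrum and $\B{T}_\bullet$ a module over it. The element $(k,\ldots,k;1)$ gives a ring map $THH_\bullet(k)\to R_\bullet$, which induces our module structure.

Under Lemma~\ref{Stable}(4), this product is the product in Bredon homology, that is, the cup product in Tate cohomology. The degeneracies $R_0\to R_j$ are equivalences, so $|R_\bullet|\simeq R_0$. Its homotopy group in degree $2$ is $\hat H^{-2}(\B{Z}/\ell,k)=k$. Any nonzero element of this group acts by isomorphisms $\pi_s\B{T}_j\to\pi_{s+2}\B{T}_j$ for $s\geq0$.

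We claim that the image of $\sigma$ in $\pi_2|R_\bullet|$ is nonzero. Suppose it is zero. Then $1\in\pi_0|R_\bullet|$ lies in the image of $\delta$. By Theorem~\ref{ChainLevel}, there are a category $\C{B}$ with a trace $\chi$ and a class $z\in HH_3(\C{B})$ such that
\[ x:=\delta z\in THH_0(\C{B})=HH_0(\C{B}) \]
has weight $w$ component $1$. Note that $\sigma x=0$. The weight $w$ component of the class of an endomorphism $b$ is $\chi(b^w)$. So $\chi(P^rx)=1$, where $P$ is the additive map $[b]\mapsto[b^\ell]$ on $HH_0(\C{B})$.

On the other hand, $P$ is the effect on $\pi_0$ of the cyclotomic Frobenius followed by truncation,
\[ THH(\C{B})\to THH(\C{B})^{t\B{Z}/\ell}\to HH_0(\C{B})^{t\B{Z}/\ell}. \]
This is a map of $THH(k)$-modules, and $\sigma$ acts invertibly on the target. Hence $Px=0$. This contradiction proves the claim.

The spectrum $|\tau_{\leq1}R_\bullet|$ has no homotopy above degree $1$. So the equivariant class $\sigma$ lifts to $|\tau_{\geq2}R_\bullet|$, where truncations are taken degreewise. Multiplication by $\sigma$ therefore factors equivariantly as
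\[ \Sigma^2|\B{T}_\bullet|\to|\tau_{\geq2}\B{T}_\bullet|\to|\B{T}_\bullet|. \]
The first map is an equivalence, since after forgetting the circle action it is one in each degree. Thus $k\otimes_{THH(k)}{\bf T}^w(Y)\simeq|\tau_{\leq1}\B{T}_\bullet|$, which is an extension of $|N^0_w(Y)|$ by $\Sigma|N^1_w(Y)|$. Take homotopy orbits. The action of scalars is given by Lemma~\ref{Stable}(4).
\end{proof}

\section{Comparison with the cup product}

The cup products of Crainic \cite{Cr}, Gorokhovsky \cite{Go}, Khalkhali--Rangipour \cite{KR}, Nikonov--Sharygin \cite{NSh}, Rangipour \cite{R} and Kaygun \cite{K1} are all obtained from maps of complexes. The uniqueness theorem of \cite{K2} assumes characteristic zero, and compares these constructions by deriving functors on cyclic modules. Wahl \cite{W} studies universal operations on Hochschild complexes, again at the chain level. Our operations are given only on the cohomology groups of ordinary algebras, and Theorem~\ref{ChainLevel} is what makes them computable.

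The ingredients in positive characteristic have their own history. The map $\kappa$ is the Bockstein of the equivalence $THH/\sigma\simeq HH$, which is central in \cite{M}; we claim no novelty for its existence. Tate cohomology of the edgewise subdivision is the basis of Kaledin's Cartier isomorphism \cite{Ka1}. The stabilization of cyclic powers to truncated Tate cohomology, and its relation to $\sigma$, appear in \cite{Ka2}. Frobenius-type operations in low degrees occur in \cite{He,Wo}. What we add is that the resulting lists of operations are complete and have no repetitions.

We say that an operation has \emph{weight $w$} if its functional factors through $G_n^w(Y_q)$.

\begin{thm}\label{Comparison}
Let $k$ be perfect of characteristic $\ell>0$. Every homological operation $\theta$ of type $(q,n)$ is uniquely a finite sum $\sum_w\theta_w$ of operations of weight $w$. The term $\theta_w$ vanishes unless $\lambda^w=\lambda$ for all $\lambda\in k$. Moreover
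\[ \theta_1(\nu)=\xi\smile\nu+\xi'\smile'\nu \]
for unique classes $\xi\in\HCH^{n-q}(C,M)$ and $\xi'\in\HCH^{n-q-3}(C,M)$. Every operation of this last form is homological. In particular, if $k$ is infinite then \eqref{Main} is an isomorphism.
\end{thm}

\begin{proof}
Put $Y=Y_q$, and let $\Theta$ be the functional of $\theta$. Fix $\C{B}$ and $z$. The scalar $\Theta[\C{B},\chi,z]$ is the value, on a fixed Hopf-cyclic cycle of $C\triangleright\C{B}^\alg$, of the cocycle that corresponds to $\chi\varpi$. The construction in Proposition~\ref{Adjunction} then shows:
\begin{itemize}
\item[$(*)$] the function $\chi\mapsto\Theta[\C{B},\chi,z]$ is $k$-linear, and it depends only on finitely many values $\chi(b)(x)$, with $b\in Cyc_m(\C{B})$ and $x\in X_m$.
\end{itemize}

Let $g=(g_w)\in G_n(Y)$, and put $\tilde Y=\bigoplus_wY$. Let $\tilde g\in G_n(\tilde Y)$ be the element whose weight $w$ component is $g_w$, placed in the $w$-th summand. By Theorem~\ref{ChainLevel}, $\tilde g=[\C{B},(\chi_w)_w,z]$ for some $\C{B}$ and $z$. Naturality in $Y$ gives
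\[ [\C{B},\chi_w,z]=g_w\qquad\text{and}\qquad\Big[\C{B},\sum_w\chi_w,z\Big]=g. \]
For each $b$, almost all $\chi_w(b)$ vanish. By $(*)$, almost all $\Theta(g_w)$ vanish and $\Theta(g)=\sum_w\Theta(g_w)$. Since $g$ was arbitrary, $\Theta$ is zero on almost all factors and is the sum of its restrictions to them.

Let $\lambda_Y$ be the endomorphism of $G_n(Y)$ induced by multiplication by $\lambda$ on $Y$. By $(*)$, $\Theta$ kills the image of $\lambda_Y-\lambda$. For $w>1$ a power of $\ell$, this endomorphism acts as $\lambda-\lambda^w$ on the cyclic homology groups in Proposition~\ref{HigherWeights}. If $\lambda^w\neq\lambda$, it is bijective on $G_n^w(Y)$ by the five lemma, and so $\theta_w=0$. All other weights $w>1$ vanish by Lemma~\ref{Stable}(3).

By Proposition~\ref{WeightOne}, the restriction of $\Theta$ to $G_n^1(Y)$ is a pair of functionals $\omega$ on $HC_n(Y)$ and $\omega'$ on $HC_{n-3}(Y)$. By \eqref{Shift}, they lie in the double duals of the two Hopf-cyclic cohomology groups. We show that they lie in the groups themselves.

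The functor $Z\mapsto\{n\text{-cycles of }CC(Z)\}$ is the kernel of a map between finite sums of representable functors. So it is represented by a cyclic module $Z^0$, which is generated by the components of a universal cycle $y^0$. Write the element $([y^0],0)$ of $G_n^1(Z^0)\subseteq G_n(Z^0)$ as $[\C{B},\chi^0,z]$. For any cycle $y$ of $CC(Y)$, viewed as a morphism $Z^0\to Y$, we get
\[ \omega[y]=\Theta[\C{B},y\chi^0,z]. \]
By $(*)$, this depends only on finitely many values of the components of $y$ on elements of $X$. Now $Y$ is the dual of the cocyclic module $X\otimes K_q^*$. So $\omega$ is evaluation on a cochain of this cocyclic module. That cochain is a cocycle, since $\omega$ kills boundaries. Its class is an element $\xi$ of
\[ HC^n(X\otimes K_q^*)\cong\HCH^{n-q}(C,M). \]
The same argument in degree $n-3$ produces $\xi'$ from $\omega'$. Formula \eqref{Cup} and Proposition~\ref{WeightOne} give the expression for $\theta_1$. The classes are unique by Theorem~\ref{Classification}.

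Conversely, represent $\xi$ by a cocycle of $X\otimes K_q^*$. For a fixed cycle $z$, the right side of \eqref{Cup} is linear in $\nu$ and depends only on finitely many of its values. It vanishes on coboundaries, so it is evaluation on a homology class. Thus $\xi\smile-$ is homological. The same holds for $\xi'\smile'-$, because $\kappa$ is a linear map on homology. Finally, if $k$ is infinite then $\lambda^w=\lambda$ for all $\lambda$ only when $w=1$.
\end{proof}

For $C=H$ we have $A^C=A$, so the theorem concerns exactly the pairing of \cite{K1}. Taking also $q=0$, it determines all homological characteristic classes of invariant traces. For general $C$, restriction from $A^C$ to $A$ does not identify the two pairings.

\begin{cor}\label{Independent}
Let $k$ be perfect of characteristic $\ell>0$. Let $\xi\in\HCH^{n-q}(C,M)$ and $\xi'\in\HCH^{n-q-3}(C,M)$ be not both zero. Then there are a module algebra $A$ with an equivariant action of $C$ and a class $\nu\in\HCH^q(A,M)$ such that
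\[ \xi\smile\nu+\xi'\smile'\nu\neq0\qquad\text{in }HC^n(A). \]
\end{cor}

\begin{proof}
By the uniqueness in Theorem~\ref{Comparison}, there are $A_0$ and $\nu_0$ for which this class is nonzero in $HC^n(A_0^C)$. Define $A_{i+1}=A_i^C$ recursively, giving each $A_{i+1}$ the trivial $H$-action. Then $C$ acts equivariantly on $A=\prod_{i\geq0}A_i$ by $c\cdot(a_i)_i=(a_{i+1}(c))_i$. The composite $A\to A^C\to A_0^C$ is the projection onto the direct factor $A_1$, so it is injective on cyclic cohomology. Take $\nu$ to be the pull-back of $\nu_0$.
\end{proof}

\begin{rem}
Let $k$ be finite, and take $H=C=M=k$ and $q=n=0$. The map $[a]\mapsto[a^{|k|}]$ is a natural linear endomorphism of $HC_0$. Its transpose is a homological operation. On $k[x]$ it is not a scalar multiple of the identity, so it is not a cup product. Thus \eqref{Main} fails in general over every finite field. In all degrees, the additional operations are accounted for by Proposition~\ref{HigherWeights}, with $w$ a power of $|k|$.
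\end{rem}

\end{document}
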